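# Local Well-posedness of the Euler–Maxwell System with a Physical Vacuum Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D compressible Euler–Maxwell system for a charged gas in a bounded moving domain, under the physical vacuum condition. The gas generates an electromagnetic field that crosses the free boundary and fills the whole space. Local existence was known when this field is absent or is replaced by a Poisson potential. We treat the full Maxwell equations, for every adiabatic exponent $\gamma>1$, without symmetry or smallness assumptions. First, we prove local existence and continuous dependence for conormal data that are subluminal and compatible to all orders. The free boundary stays smooth and the field is Lipschitz across it. The proof combines a modified Alinhac good unknown, the recovery of normal derivatives from conormal ones, and the Nash–Moser theorem in spaces with only two normal derivatives. Second, we show that the solution is unique and stable among all dissipative weak solutions. Finally, we show that smooth fluid data with their Coulomb field become compatible after an arbitrarily small change in an arbitrarily thin boundary layer.

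## 1 Introduction

The subject of this paper is the 3D one-fluid Euler–Maxwell system
$$
\begin{cases}
\partial_tn+\operatorname{div}(nu)=0&\text{in }\Omega_t,\\
nD_tu+\nabla p(n)=n(E+u\times B-\nabla V)&\text{in }\Omega_t,\\
\partial_tE-\operatorname{curl}B=-nu,\quad \partial_tB+\operatorname{curl}E=0&\text{in }\mathbb R^3,\\
\operatorname{div}E=n,\quad \operatorname{div}B=0&\text{in }\mathbb R^3 .
\end{cases}\tag{1.1}
$$
The unknowns are the bounded domain $\Omega_t$, the density $n$, the velocity $u$ and the field $G=(E,B)$. The density is positive in $\Omega_t$ and zero outside, and $D_t=\partial_t+u\cdot\nabla$. The speed of light and the charge and mass of a particle are set to one. The external potential $V(x)$ is smooth and bounded with all its derivatives, and it may vanish.

### 1.1 Boundary conditions, data and constraints

The gas meets the vacuum along a surface that it carries with it:
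$$
n=0\ \text{ on }\partial\Omega_t,\qquad (1,u)\text{ is tangent to }\textstyle\bigcup_t\{t\}\times\partial\Omega_t .\tag{1.2}
$$
No boundary condition is imposed on $G$. We prescribe a smooth bounded open set $\Omega=\Omega_0$ with boundary $\Gamma$, and the initial values $(n_0,u_0,G_0)$.

**Equation of state.** Let $\gamma>1$, $\alpha=1/(\gamma-1)$ and $p(n)=n^\gamma/(1+\alpha)$. Any other positive multiple of $n^\gamma$ reduces to this one by scaling. In terms of the enthalpy $h=n^{1/\alpha}$, the fluid equations read
$$
D_th+\alpha^{-1}h\operatorname{div}u=0,\qquad D_tu+\nabla h+\nabla V-E-u\times B=0.\tag{1.3}
$$

**Conservation laws.** Regular solutions conserve the energy
$$
\int_{\mathbb R^3}\tfrac12n|u|^2+\gamma^{-1}n^\gamma+nV+\tfrac12|G|^2\,dx .\tag{1.4}
$$
With $\mathsf T(G)=\frac12|G|^2I-E\otimes E-B\otimes B$, they also satisfy
$$
\partial_t(nu+E\times B)+\operatorname{div}\big(nu\otimes u+p(n)I+\mathsf T(G)\big)=-n\nabla V.\tag{1.5}
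$$
A *dissipative solution* is a triple with $0\le n\in L^\infty_t(L^1\cap L^\gamma)$ and $\sqrt n\,u,G\in L_t^\infty L^2$ that has two properties. It satisfies the continuity equation, Maxwell's equations and (1.5) in distributions on $[0,T)\times\mathbb R^3$, with data of finite mass and energy. Its energy at almost every time is at most the initial energy.

**Physical vacuum condition and initial constraints.** We assume that, for some $c_0>0$,
$$
c_0\le\frac{h_0}{\operatorname{dist}(\cdot,\Gamma)}\le c_0^{-1}\ \text{ in }\Omega,\qquad \sup_\Omega|u_0|<1,\qquad \operatorname{div}E_0=n_0,\qquad \operatorname{div}B_0=0.\tag{1.6}
$$
The first condition is the physical vacuum condition. It says that the pressure gives the boundary a finite, nonzero acceleration. The second says that the gas is slower than light.

**Compatibility conditions.** Gauss's law forces the field to be singular on $\Gamma$. If this singularity is to travel with the gas, it must match the motion of the gas. The corresponding conditions on the data are stated in Section 1.3. For point charges, a mismatch is known to produce singular light fronts [7].

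### 1.2 History and background

#### 1.2.1 Physical background

For $V=0$, system (1.1) describes an isolated cloud of charge, such as a non-neutral plasma or a particle bunch, moving in its own field. If $\Delta V$ is the density of a fixed ion background, it is the electron fluid model of plasma physics, after a change of sign of the field. In contrast with ideal magnetohydrodynamics (MHD), the field is not frozen into the fluid, and radiation passes through the free boundary.

#### 1.2.2 Earlier results

**Euler–Maxwell equations without a free boundary.** Local smooth solutions were constructed by Jerome [18]. Germain–Masmoudi [10] obtained global solutions near a constant positive density, and Guo–Ionescu–Pausader [13] did so for two fluids. Perlick–Carr [23] treated charged dust in the region where the density is positive. Ben Porat [2] proved local existence and weak–strong stability results for the pressureless system.

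**Physical vacuum.** For the Euler equations, a priori estimates are due to Coutand–Lindblad–Shkoller [4], and well-posedness to Coutand–Shkoller [5] and Jang–Masmoudi [17]. Ifrim–Tataru [16] developed a low regularity theory, which was extended to relativistic fluids in [9] and to variable entropy in [21]. Zhong [27] treated the Israel–Stewart equations.

The results closest to ours concern the Euler–Poisson system. Gu–Lei [12] proved local well-posedness for $1<\gamma<3$, and Luo–Xin–Zeng [22] proved uniqueness of classical solutions for $1<\gamma\le2$. For weak–strong uniqueness for the Euler equations with vacuum, see [11].

**Free boundaries in MHD.** When the density is positive on the boundary, see Trakhinin–Wang [26] and Lindblad–Zhang [20]. Secchi–Trakhinin–Wang [25] study a relativistic MHD plasma with a Maxwell field outside it. Hao [15] recently treated ideal MHD with a physical vacuum, for a magnetic field that vanishes on and outside the boundary.

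To our knowledge, no existence theorem was available for (1.1)–(1.2) with a physical vacuum, apart from symmetric situations in which it reduces to the Euler–Poisson system.

### 1.3 Lagrangian formulation and main results

Let $\sigma\in C^\infty(\mathbb R^3)$ be positive in $\Omega$, negative outside $\overline\Omega$, constant near infinity, and equal to the signed distance in a collar $\{|\sigma|<\sigma_0\}$ of $\Gamma$. In the collar we use coordinates $(y',\sigma)$ with $y'\in\Gamma$, and we write $\nu=\nabla\sigma$ and $\partial_\nu=\nu\cdot\nabla$.

Fix an even cutoff $0\le\beta\le1$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Functions on $\Omega$ are extended to $\sigma<0$ by
$$
\mathfrak Ef(y',\sigma)=\beta(\sigma/\epsilon_0)\big(3f(y',-\sigma)-2f(y',-2\sigma)\big).
$$
We take $\epsilon_0$ so small that $\sup|\mathfrak Eu_0|<1$.

Let $\eta(t,y)$ be the flow of $u$, extended to $\mathbb R^3$ as $y+\mathfrak E(\eta-y)$. Set
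$$
v=\partial_t\eta,\quad F=\partial\eta,\quad A=F^{-1},\quad J=\det F,\quad \nabla_A=A^T\nabla,\quad \partial_t^A=\partial_t-v\cdot\nabla_A .
$$
In Lagrangian formulas, $n,h,E,B$ stand for their compositions with $\eta$. Maxwell's equations with charge $\varrho$ and current $j$ become
$$
\partial_t^AE-\operatorname{curl}_AB=-j,\quad \partial_t^AB+\operatorname{curl}_AE=0,\quad \operatorname{div}_AE=\varrho,\quad \operatorname{div}_AB=0.\tag{1.7}
$$
Define
$$
\mathbf d=JAE,\qquad \mathbf b=JAB,\qquad W=(\mathbf e,\mathbf m)=\big(F^T(E+v\times B),\,F^T(B-v\times E)\big),
$$
and let $\mathcal PW=(-\operatorname{curl}\mathbf m,\operatorname{curl}\mathbf e)$.

**Lemma 1.1.** *Let $\eta$ be $C^{1,1}$ in $(t,y)$, with $\sup|F-I|<\frac12$ and $\sup|v|<1$. Then $(\mathbf d,\mathbf b)=MW$, where $M=M(F,v)$ is smooth, symmetric and uniformly positive definite. For $G\in L^2$ and $\varrho,j\in L^1$, system (1.7) is equivalent to*
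$$
\partial_t(MW)+\mathcal PW=\big(-JA(j-\varrho v),\,0\big),\qquad \operatorname{div}\mathbf d=J\varrho,\qquad \operatorname{div}\mathbf b=0.\tag{1.8}
$$

*Proof.* The map $\Lambda G=(E+v\times B,\,B-v\times E)$ is symmetric, with eigenvalues $1$ and $1\pm|v|$. We have $M=J\operatorname{diag}(A,A)\Lambda^{-1}\operatorname{diag}(A,A)^T$, which gives the first claim. The second follows from
$$
\operatorname{div}(JAX)=J\operatorname{div}_AX,\qquad \operatorname{curl}(F^TX)=JA\operatorname{curl}_AX,
$$
$$
\partial_t(JAX)=JA\big(\partial_t^AX+v\operatorname{div}_AX-\operatorname{curl}_A(v\times X)\big).
$$
These identities have Lipschitz coefficients, so they extend to $X\in L^2$ by density. ∎

The problem (1.1)–(1.2) thus takes the form
$$
\begin{cases}
\Psi:=\partial_tv+\nabla_Ah+(\nabla V)\circ\eta-E-v\times B=0,\quad h=h_0J^{-1/\alpha}&\text{in }\Omega,\\
\partial_t(MW)+\mathcal PW=0,\quad \operatorname{div}\mathbf d=n_0,\quad\operatorname{div}\mathbf b=0&\text{in }\mathbb R^3 .
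\end{cases}\tag{1.9}
$$

We write $Z$ for any of the *conormal* vector fields $\partial_t$, $\sigma\partial_i$, $(\nabla\sigma\times\nabla)_i$, and $Z^I$ for a product of $|I|$ of them. For functions on $D$ or $[0,T]\times D$, where $D=\Omega$ or $\mathbb R^3$, define
$$
\mathcal C^j(D)=\{f: Z^I\partial_y^{\,l} f\in L^\infty\text{ for all }I\text{ and }|l|\le j\},\qquad \mathcal H(D)=\{f:Z^If\in L^2\text{ for all }I\}.
$$
Put $\mathcal G=\mathcal C^1(\mathbb R^3)\cap\mathcal H(\mathbb R^3)$. These are Fréchet spaces of functions that are smooth off $\Gamma$.

Let $h_0,u_0\in\mathcal C^2(\Omega)$ and $G_0\in\mathcal G$ satisfy (1.6). Off $\Gamma$, the equations determine formal Taylor series
$$
\eta=y+\sum_{k\ge1}\eta_k\frac{t^k}{k!},\qquad G\circ\eta=\sum_{k\ge0}G_k\frac{t^k}{k!}.
$$
We call the data **compatible** if $\eta_k\in\mathcal C^2(\Omega)$ and $G_k\in\mathcal G$ for all $k$. This restricts only the germ of the data at $\Gamma$.

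**Theorem 1.2 (Local existence and continuous dependence).** *Let $\gamma>1$. For compatible data there are $T>0$ and a solution of (1.9) on $[0,T]$ with $\eta\in\mathcal C^2(\Omega)$, $G\in\mathcal G$, $\sup|F-I|<\frac12$ and $\sup|v|<1$. It defines a solution of (1.1)–(1.2) with the following properties:*

- *the free boundary is a $C^\infty$ hypersurface of space-time;*
- *$h$ and $u$ are $C^{1,1}$ up to the boundary, and $h\approx\operatorname{dist}(\cdot,\partial\Omega_t)$;*
- *$E$ and $B$ are Lipschitz on $[0,T]\times\mathbb R^3$.*

*Suppose that $h_0$ and each $\eta_k,G_k$ depend continuously on a parameter in a compact metric space. Then $T$ can be chosen independent of the parameter, and $(\eta,G)\in\mathcal C^2\times\mathcal G$ depends continuously on it.*

Compatibility is also necessary for a solution in this class, since $\partial_t$ preserves $\mathcal C^2$ and $\mathcal G$. Uniqueness holds in a much larger class.

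**Theorem 1.3 (Weak–strong uniqueness).** *Let $(\bar n,\bar u,\bar G)$ be a solution given by Theorem 1.2, with domain $\Omega_t$, and extend $\bar u$ to $\mathbb R^3$ as $v\circ\eta^{-1}$. For a dissipative solution $(n,u,G)$ on $[0,T]$, set*
$$
\mathscr D(t)=\int_{\mathbb R^3} n|u-\bar u|^2+\Big[\frac{n^\gamma-\bar n^\gamma}\gamma-\bar n^{\gamma-1}(n-\bar n)\Big]+n\min\{1,\operatorname{dist}(x,\Omega_t)\}+|G-\bar G|^2\,dx .
$$
*Then $\mathscr D(t)\le C\mathscr D(0)$ for almost every $t$, where $C$ does not depend on $(n,u,G)$. In particular, if the data agree, then $(n,nu,G)=(\bar n,\bar n\bar u,\bar G)$.*

The last theorem shows that compatible data are plentiful.

**Theorem 1.4 (Construction of compatible data).** *Let $h_\circ,u_\circ\in C^\infty(\overline\Omega)$ and $G_\circ\in H^\infty(\mathbb R^3)+\sigma^{1+\alpha}\mathcal C^0(\Omega)$ satisfy (1.6), where the second summand is extended by zero. For every small $\epsilon>0$ there are compatible data that agree with $(h_\circ,u_\circ,G_\circ)$ outside $\{0<\sigma<2\epsilon\}$. They converge to $(h_\circ,u_\circ,G_\circ)$ in $C^1$ as $\epsilon\to0$.*

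*Remark.* The hypothesis on $G_\circ$ holds for the Coulomb field $(\nabla\Delta^{-1}h_\circ^\alpha,0)$ plus any pair of divergence-free $H^\infty$ fields. Indeed, solving for Taylor coefficients in $\sigma$ gives $\psi\in\sigma^{2+\alpha}C^\infty(\overline\Omega)$ with $\Delta\psi-h_\circ^\alpha\in C_c^\infty(\mathbb R^3)$ after extension by zero.

*Remark.* Theorem 1.2 is a result in the smooth conormal category, and its proof loses derivatives. We do not treat data of finite regularity, incompatible data, or several species.

**Organization of the paper.** Section 2 outlines the proof and Section 3 collects the linear tools. Section 4 solves Maxwell's equations along a given flow. Sections 5 and 6 invert the linearized problem. Theorems 1.2 and 1.3 are proved in Sections 7 and 8, and Theorem 1.4 in Appendix A.

**List of notations.**

- $|f|_k=\sum_{|I|\le k}\|Z^If\|_{L^\infty}$ and $\|f\|_k=\sum_{|I|\le k}\|Z^If\|_{L^2}$, with norms taken over space-time.
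- $\mathcal C_0^j$ and $\mathcal H_0$ are the subspaces of functions that vanish to infinite order at $t=0$.
- $\mathcal C^j\cdot(f,g)$ is a linear combination of components of $f$ and $g$, with coefficients in $\mathcal C^j$ that depend tamely on $\eta$.
- $\delta$ is the variation in the direction $\delta\eta=\xi$, and $\dot f=\delta f-\xi\cdot\nabla_Af$.
- $N=A^T\nu$. Thus $\nabla_Af=N\partial_\nu f+\mathcal C^1\cdot Zf$ in the collar.

## 2 Strategy of the proof

### 2.1 Choice of the function spaces

Since $n_0\approx\sigma^\alpha$, the electric field contains a term of size $\sigma_+^{1+\alpha}$. The Lorentz force passes this singularity on to the fluid. For general $\alpha$ we therefore cannot expect smoothness up to the boundary. We use two normal derivatives of $\eta$, one of $G$, and arbitrarily many conormal derivatives.

### 2.2 Good unknowns

The fluid energy controls $\xi$ only with the weight $n_0$, whereas the matrix $M$ depends on $\partial\eta$ with no weight. We therefore solve Maxwell's equations exactly for each $\eta$ and pass to Alinhac's good unknown $\dot G$ [1]. By Lemma 1.1, the convected part of the linearized current drops out. The remaining source carries the factor $n_0$ and contains no spatial derivative of $\xi$.

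### 2.3 The normalized residual

The Nash–Moser theorem absorbs a loss of conormal derivatives, but here no normal derivative may be lost. Neither of the two obvious residuals is suitable.

- The condition $\Psi\in\mathcal C^1$ is too weak to recover $\eta\in\mathcal C^2$. One also needs the curl of $F^T\Psi$.
- The linearization of $F^T\Psi$ contains $(\partial\xi)^T\Psi$. The energy does not control this term when $\Psi|_\Gamma\ne0$.

We apply $F^T$ only to the part of $\Psi$ that vanishes on $\Gamma$. The bad term then has a factor $\sigma$ and can be absorbed into a modified good unknown.

### 2.4 Normal derivatives

We recover normal derivatives from a Fuchsian equation for $\operatorname{div}_A\xi$, an ODE in time for the curl, and Maxwell's equations. Each round gains one power of $\sigma$ at the cost of finitely many conormal derivatives.

Exchanging normal for tangential derivatives at a characteristic boundary goes back to Chen [3]. Modified good unknowns, and weights produced by coefficients that vanish on the boundary, were used for MHD by Lindblad–Zhang [20]. Lie derivatives combined with Nash–Moser iteration were used for liquids by Lindblad [19]. Nash–Moser schemes for a physical vacuum appear in [15, 27].

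## 3 Preliminary lemmas

### 3.1 Conormal spaces and the Nash–Moser theorem

We use Hamilton's terminology [14]. A continuous map $\Phi$ of graded Fréchet spaces is *tame* if locally $\|\Phi(f)\|_k\le C_k(1+\|f\|_{k+r})$ for a fixed $r$. It is *smooth tame* if it is smooth and all its derivatives are tame. Compositions of such maps are again of this kind. A *tame space* is a tame direct summand of a space of exponentially decreasing sequences in a Banach space.

On the inner collar, put $\mathsf H_af(t,y',\sigma)=\int_0^1\tau^af(t,y',\tau\sigma)\,d\tau$.

**Lemma 3.1.** *The following statements hold with tame estimates.*

1. *$\mathcal C^j$ is an algebra, stable under $Z$ and under composition with smooth functions, and $\mathcal H$ is a $\mathcal C^0$-module. These operations are smooth tame. Extension by zero preserves $\mathcal C^0$ and $\mathcal H$.*
2. *$\mathsf H_a$ preserves $\sigma^\mu\mathcal C^0$ if $a+\mu>-1$, and preserves $\mathcal C^1$ if $a>-1$.*
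3. *Functions in $\mathcal C^1(\Omega)$ have smooth traces on $\Gamma$. For $j=0,1$ we have $\sigma\mathcal C^j(\Omega)=\{f\in\mathcal C^{j+1}(\Omega):f|_\Gamma=0\}$.*
4. *$\mathcal H(\Omega)\subset\sigma^{-1/2}\mathcal C^0(\Omega)$. If $f,\partial f\in\mathcal H$, then $f\in\mathcal C^0$.*
5. *Let $\mathcal B$ be $\sigma^\mu\mathcal C^0$ or $\mathcal C^1$. If $\partial_t\chi=c\chi+f$ with $\chi(0)=0$, $c\in\mathcal C^1$ and $f\in\mathcal B$, then $\chi\in\mathcal B$.*

*Proof.* In the coordinates $(t,y',\log|\sigma|)$, the norms $|\cdot|_k$ are the usual $C^k$ norms, and $\|f\|_k$ is equivalent to the $H^k$ norm of $|\sigma|^{1/2}f$. The usual interpolation, product and Sobolev inequalities then give (1) and the first part of (4). For the second part, use the one-dimensional Sobolev inequality in $\sigma$ and then Sobolev embedding in $(t,y')$.

The operator $\mathsf H_a$ commutes with $\partial_t$, $\partial_{y'}$ and $\sigma\partial_\nu$, and $\partial_\nu\mathsf H_a=\mathsf H_{a+1}\partial_\nu$. This gives (2). Statement (3) follows from $f=f|_\Gamma+\sigma\mathsf H_0\partial_\nu f$ and $\partial(\sigma f)=f\partial\sigma+\sigma\partial f$.

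For (5), differentiation, Gronwall's inequality and interpolation show that the fundamental matrix and its inverse lie in $\mathcal C^1$, with tame bounds. Variation of constants completes the proof. ∎

We shall work with the spaces of vector fields
$$
X=\mathcal C_0^2(\Omega),\qquad Y=\{f\in\mathcal C_0^1(\Omega):\operatorname{curl}f\in\mathcal C_0^1(\Omega)\}.
$$

**Lemma 3.2.** *$X$ and $Y$ are tame spaces.*

*Proof.* The space $C_b^\infty(\mathbb R^4)$ is tame by the Littlewood–Paley decomposition. Seeley's extension operators in $t$ show that the functions in $C_b^\infty([0,T]\times\mathbb R^3)$ that are flat at $t=0$ form a tame direct summand of it. A finite partition of unity and the coordinate $\log\sigma$ then show that $\mathcal C_0^0(\Omega)$ is tame. The same holds for the space $S$ of smooth functions on $[0,T]\times\Gamma$ that are flat at $t=0$.

By Lemma 3.1(3), $\mathcal C_0^{j+1}\cong S\oplus\mathcal C_0^j$ tamely for $j=0,1$. Hence $\mathcal C_0^1$ and $X$ are tame. In the collar, $\operatorname{curl}f=\partial_\nu(\nu\times f)+C^\infty\cdot Zf$. Membership in $Y$ therefore means there that $\nu\cdot f\in\mathcal C_0^1$ and $\nu\times f\in\mathcal C_0^2$. So $Y$ is tame as well. ∎

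**Theorem 3.3** (Nash–Moser, [14, Theorem III.1.1.1]). *Let $\Phi$ be a smooth tame map from an open subset of a tame space to a tame space. Suppose that $\Phi'$ is invertible at every point and that the family of inverses is smooth tame. Then $\Phi$ is locally invertible. In particular, its image is open.*

For a smooth tame family $L(\eta)$ of invertible linear maps, it suffices to check tame estimates for $L(\eta)^{-1}$. Continuity and smooth tameness then follow from
$$
L(\eta)^{-1}-L(\eta')^{-1}=L(\eta)^{-1}\big(L(\eta')-L(\eta)\big)L(\eta')^{-1}.\tag{3.1}
$$

### 3.2 A degenerate symmetric system

Let $a_1=n_0^{1/2}$ and $a_2=(n_0/h_0)^{1/2}$. We write the elements of $\mathbb H=L^2(\Omega)^{3+3+1}\times L^2(\mathbb R^3)^6$ as $U=(a_1\zeta,a_1w,a_2s,W)$, and define
$$
\mathbb PU=\big(0,\ a_1\nabla s,\ a_2^{-1}\operatorname{div}(n_0w),\ \mathcal PW\big).
$$
The domain of $\mathbb P$ is given by three conditions:

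- $a_2s$ is in the domain of the closure of the map $a_2s\mapsto a_1\nabla s$, first defined for $s\in C^\infty(\overline\Omega)$;
- the divergence on $\mathbb R^3$ of $n_0w$, extended by zero, is a function in $a_2L^2(\Omega)$;
- $\mathcal PW\in L^2(\mathbb R^3)$.

The second condition describes the domain of the adjoint of the first operator. Hence $\mathbb P$ is skew-adjoint. The first two conditions hold whenever $s$ and $w$ are Lipschitz, because $\alpha>0$.

**Lemma 3.4.** *Let $\mathbb M,\mathbb B$ be matrices in $\mathcal C^0$ acting on $\mathbb H$, with $\mathbb M$ symmetric and $\mathbb M\ge c>0$. For $f\in\mathcal H_0$, the problem*
$$
\mathbb M\partial_tU+\mathbb PU=\mathbb BU+f,\qquad U(0)=0\tag{3.2}
$$
*has a unique solution $U\in C^1([0,T];\mathbb H)$ with values in the domain of $\mathbb P$. It lies in $\mathcal H_0$, and*
$$
\|U\|_k\le C_k\big(\|f\|_k+|(\mathbb M,\mathbb B)|_{k+1}\|f\|_0\big),\tag{3.3}
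$$
*where $C_k$ depends only on $c$, $T$, $h_0$ and $|(\mathbb M,\mathbb B)|_1$. The same holds for $\mathcal P$ alone on $L^2(\mathbb R^3)^6$.*

*Proof.* **Existence.** The identity
$$
\tfrac{d}{dt}\langle\mathbb MU,U\rangle=\langle(\partial_t\mathbb M+2\mathbb B)U+2f,U\rangle
$$
gives uniqueness and an $L^2$ bound. Now replace $\mathbb P$ by the bounded skew-adjoint operator $\mathbb P(1-\varepsilon^2\mathbb P^2)^{-1}$, so that (3.2) becomes an ODE in $\mathbb H$. Its solution is flat at $t=0$. The same identity, applied to the time-differentiated equations, bounds every $\partial_t^lU$ uniformly in $\varepsilon$. A weak limit solves (3.2) and is smooth in $t$. It takes values in the domain of $\mathbb P^*=-\mathbb P$. So far only time derivatives of $f$ have been used.

**Commutation.** Let $\phi_\tau$ be the flow of a spatial field $Z$. It preserves $\Omega$. Define $T_\tau U$ by pulling back under $\phi_\tau$ the components of $a_1\zeta$ and the function $s$ as scalars, $n_0w$ as a 2-form, and $W$ as a pair of 1-forms.

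Define $T_\tau'$ on $(z,a_1\theta,a_2^{-1}\varrho,Q)\in\mathbb H$ by pulling back $z$ componentwise, $\theta$ as a 1-form, $\varrho$ as a 3-form, and $Q$ as a pair of 2-forms. Pull-back commutes with the exterior derivative. Therefore $T_\tau$ preserves the domain of $\mathbb P$, and $\mathbb PT_\tau=T'_\tau\mathbb P$.

Since $h_0/\sigma\in\mathcal C^0$ is bounded below, both groups have the form $U\mapsto c_\tau\,U\circ\phi_\tau$, where $c_\tau$ is smooth in $\tau$ with values in $\mathcal C^0$. Their generators $\mathcal L,\mathcal L'$ thus differ from $Z$ by matrices in $\mathcal C^0$.

The function $T_\tau U$ solves (3.2) with coefficients $T'_\tau\mathbb MT_{-\tau}$ and $T'_\tau\mathbb BT_{-\tau}$ and source $T'_\tau f$. Apply the bounds of the first step to $(T_\tau U-U)/\tau$. It follows that $\mathcal LU$ exists, is smooth in $t$, and solves (3.2) with the source
$$
\mathcal L'f-(\mathcal L'\mathbb M-\mathbb M\mathcal L)\partial_tU+(\mathcal L'\mathbb B-\mathbb B\mathcal L)U .
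$$
The two brackets are matrices in $\mathcal C^0$. Induction on the number of spatial fields, with all time derivatives included at each stage, gives $U\in\mathcal H_0$.

**The estimate.** Commute $k$ generators or time derivatives and sum the energy identities. The terms with $k$ derivatives on $U$ have coefficients bounded by $C|(\mathbb M,\mathbb B)|_1$, and Gronwall's inequality absorbs them. This leaves
$$
\|U\|_k\le C\Big(\|f\|_k+\sum_{j<k}|(\mathbb M,\mathbb B)|_{k+1-j}\|U\|_j\Big).
$$
Induction on $k$ and interpolation give (3.3). ∎

## 4 Control of the electromagnetic field

Fix compatible data. Borel's lemma in Fréchet spaces provides $\eta^a\in\mathcal C^2(\Omega)$ and $G^a\in\mathcal G$ with Taylor coefficients $\eta_k$ and $G_k$. They satisfy (1.9) to infinite order at $t=0$. For small $T$, the map $\eta^a$ belongs to the open set
$$
\mathcal U=\{\eta\in\eta^a+X:\ \sup|F-I|<\tfrac12,\ \sup|v|<1\}.
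$$
Here the suprema refer to the extension of $\eta$ to $\mathbb R^3$. Since $\mathfrak E$ preserves $\mathcal C^2$, we have $F,A,J,M\in\mathcal C^1(\mathbb R^3)$. For $\xi\in X$ we write
$$
\zeta=A\xi,\qquad w=\partial_t\zeta=A(\partial_t\xi-\xi\cdot\nabla_Av)=A\dot v .
$$
We obtain $\dot W=(\dot{\mathbf e},\dot{\mathbf m})$, $\dot{\mathbf d}$ and $\dot{\mathbf b}$ by substituting $\dot G$ for $G$ in the definitions of $W$, $\mathbf d$ and $\mathbf b$.

**Proposition 4.1.** *For $\eta\in\mathcal U$, the second line of (1.9) has a unique solution $G[\eta]\in\mathcal G$ with initial value $G_0$. It agrees with $G^a$ to infinite order at $t=0$, and $\eta\mapsto G[\eta]$ is smooth tame. For $\xi\in X$, the good unknown $\dot G$ satisfies*
$$
\partial_t(M\dot W)+\mathcal P\dot W=(-n_0w,0),\qquad \operatorname{div}\dot{\mathbf d}=-\operatorname{div}(n_0\zeta),\qquad\operatorname{div}\dot{\mathbf b}=0\quad\text{in }\mathbb R^3.\tag{4.1}
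$$

*Proof.* Let $W^a$ correspond to $(\eta^a,G^a)$. Then $\partial_t(MW^a)+\mathcal PW^a$ lies in $\mathcal H_0$ and is a smooth tame function of $\eta$. Lemma 3.4 and (3.1) give a unique solution $W\in W^a+\mathcal H_0$, which is smooth tame in $\eta$. The constraints propagate because $\partial_t\mathbf d$ and $\partial_t\mathbf b$ are curls. So $G\in\mathcal H$ solves (1.7) with $\varrho=n=n_0/J$ and $j=nv$.

In the eight equations (1.7), the coefficient of $\partial_\nu G$ is the map
$$
(E,B)\longmapsto\big(-(v\cdot N)E-N\times B,\ -(v\cdot N)B+N\times E,\ N\cdot E,\ N\cdot B\big).\tag{4.2}
$$
An element of its kernel satisfies $\big(|N|^2-(v\cdot N)^2\big)(E,B)=0$. Since $|v|<1$, the map has a left inverse that is smooth in $(v,N)$. Hence
$$
\partial_\nu G=\mathcal C^1\cdot(ZG,n_0)\tag{4.3}
$$
in distributions on the two-sided collar. This gives $\partial G\in\mathcal H$, and so $G\in\mathcal C^0$ by Lemma 3.1(4). A second use of (4.3) gives $G\in\mathcal C^1$. Each of these steps is a composition of smooth tame maps.

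Finally, differentiate the Eulerian Maxwell equations along $\eta+\varepsilon\xi$. For a test function $\psi(x)$ and $f=G$, $n$ or $nv$, we have
$$
\delta\!\int f\,\psi(\eta)J\,dy=\int\dot f\,\psi(\eta)J\,dy .
$$
The integration by parts is allowed because $f\in W^{1,1}_{\rm loc}(\mathbb R^3)$. Thus $\dot G$ solves (1.7) with
$$
\varrho=\dot n=-J^{-1}\operatorname{div}(n_0\zeta),\qquad j=\dot nv+n\dot v.\tag{4.4}
$$
Since $JA(j-\varrho v)=n_0w$, Lemma 1.1 gives (4.1). ∎

## 5 Control of conormal derivatives

### 5.1 The normalized residual

Substitute $G=G[\eta]$ in the definition of $\Psi$. We have $h=\sigma g$, where $g=(h_0/\sigma)J^{-1/\alpha}\in\mathcal C^1$ is bounded below. Hence $h\in\mathcal C^2$, and $\Psi:\mathcal U\to\mathcal C_0^1$ is smooth tame. Moreover,
$$
F^T\Psi=F^T\partial_tv+\nabla(h+V\circ\eta)-\mathbf e,\qquad \operatorname{curl}(F^T\Psi)=\sum_i\nabla\partial_tv_i\times\nabla\eta_i+\partial_t\mathbf b.\tag{5.1}
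$$
The last expression lies in $\mathcal C^1$, so $F^T\Psi:\mathcal U\to Y$ is smooth tame.

Let $\mathfrak Rf=\beta(4\sigma/\sigma_0)\,f|_\Gamma$, where the trace is extended constantly along normals. For $f\in\mathcal C_0^1$, the function $\mathfrak Rf$ is smooth up to $\Gamma$. Also $F^T\mathfrak Rf\in Y$, because its curl is $\sum_i\nabla\mathfrak Rf_i\times\nabla\eta_i$. Define
$$
\widetilde\Psi=\Psi-\mathfrak R\Psi\in\sigma\mathcal C^0,\qquad \Phi(\eta)=F^T\widetilde\Psi+\mathfrak R\Psi .
$$
Then $\Phi:\mathcal U\to Y$ is smooth tame. Since $\Phi=\Psi$ on $\Gamma$, the equations $\Phi=0$ and $\Psi=0$ are equivalent at each time.

The derivative of $\Phi$ is
$$
\Phi'(\eta)\xi=L\xi-(F^T-I)\mathfrak R\,\delta\Psi,
$$
where
$$
L\xi:=F^T\delta\Psi+(\partial\xi)^T\widetilde\Psi=\delta(F^T\Psi)-(\partial\xi)^T\mathfrak R\Psi.\tag{5.2}
$$
On $\Gamma$ we have $\Phi'(\eta)\xi=\delta\Psi$ and $L\xi=F^T\delta\Psi$. Therefore
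$$
\Phi'(\eta)\xi=f\iff L\xi=\tilde f:=f+(F^T-I)\mathfrak Rf,\tag{5.3}
$$
and $\tilde f\in Y$ depends tamely on $(\eta,f)$. The rest of this section and Section 6 prove the following statement.

**Proposition 5.1.** *For every $\eta\in\mathcal U$ and $\tilde f\in Y$, the equation $L\xi=\tilde f$ has a unique solution $\xi\in X$. It satisfies tame estimates in terms of $(\eta,\tilde f)$.*

### 5.2 The modified good unknown

We have
$$
\delta h=-\frac h\alpha\operatorname{div}_A\xi,\qquad \dot h=-\frac h{\alpha n_0}\operatorname{div}(n_0\zeta).\tag{5.4}
$$
Alinhac's identity reads $\delta(\nabla_Ah)=\nabla_A\dot h+\xi\cdot\nabla_A\nabla_Ah$. Since $\nabla_A^2h$ and $\nabla_AG$ lie in $\mathcal C^0$, it gives
$$
F^T\delta\Psi=F^TF\,\partial_tw+\nabla\dot h-\dot{\mathbf e}+\mathcal C^0\cdot(\zeta,w).
$$
The remaining term in (5.2) is $(\partial\xi)^T\widetilde\Psi=\nabla(\xi\cdot\widetilde\Psi)-(\partial\widetilde\Psi)^T\xi$, with $\partial\widetilde\Psi\in\mathcal C^0$. We absorb the gradient by setting
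$$
s=\dot h+\xi\cdot\widetilde\Psi .
$$
The equation $L\xi=\tilde f$, the time derivative of (5.4), and (4.1) now give
$$
\begin{cases}
\partial_t\zeta=w,\\
F^TF\,\partial_tw+\nabla s=\dot{\mathbf e}+\mathcal C^0\cdot(\zeta,w)+\tilde f,\\
\partial_t\big(\alpha J^{1/\alpha}(s-\zeta\cdot F^T\widetilde\Psi)\big)+\dfrac{h_0}{n_0}\operatorname{div}(n_0w)=0,\\
\partial_t(M\dot W)+\mathcal P\dot W=(-n_0w,0).
\end{cases}\tag{5.5}
$$

### 5.3 Energy estimates

Multiply the first three equations by $a_1$, $a_1$ and $a_2$, respectively. Then (5.5) takes the form (3.2), with
$$
U=(a_1\zeta,a_1w,a_2s,\dot W),\qquad \mathbb M=\operatorname{diag}(I,F^TF,\alpha J^{1/\alpha},M),\qquad f=(0,a_1\tilde f,0,0).
$$
We check that $\mathbb B\in\mathcal C^0$. The couplings between fluid and field are $a_1\dot{\mathbf e}$ and $a_1(a_1w)$, and $a_1\in\mathcal C^0$. The only other term that mixes weights is the time derivative of
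$$
\alpha J^{1/\alpha}a_2\,\zeta\cdot F^T\widetilde\Psi=\big(\alpha J^{1/\alpha}h_0^{-1/2}F^T\widetilde\Psi\big)\cdot a_1\zeta .
$$
The coefficient lies in $\mathcal C^0$ because $\widetilde\Psi\in\sigma\mathcal C^0$, and $\partial_t(a_1\zeta)=a_1w$. So Lemma 3.4 applies.

**Uniqueness.** Let $\xi\in X$ and $L\xi=0$. Then $s$ and $w$ are Lipschitz, and $\dot W,\mathcal P\dot W\in\mathcal H$. Hence $U$ belongs to the uniqueness class of Lemma 3.4, and $\xi=0$.

**A candidate solution.** Given $\tilde f\in Y$, let $U\in\mathcal H_0$ solve (5.5). Recover $\dot G$ from $\dot W$, and define in $\Omega$
$$
\xi=F\zeta,\qquad \dot h=s-\xi\cdot\widetilde\Psi,\qquad \delta G=\dot G+\xi\cdot\nabla_AG .
$$
Integration in time gives the formula for $\dot h$ in (5.4) and the two constraints in (4.1). So $\dot G$ solves (1.7) with the sources (4.4).

All these functions are smooth in $[0,T]\times\Omega$, where the calculations above can be reversed pointwise. Since $G$ solves Maxwell's equations exactly, $(\xi,\delta G)$ solves the variation of (1.7) with $\varrho=n_0/J$ and $j=\varrho v$. It also satisfies $L\xi=\tilde f$ in $\Omega$, with this $\delta G$ inserted in (5.2).

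It remains to prove that $\xi\in X$. Lemma 3.1(4) provides the starting point:
$$
\xi,\ \delta G\in\sigma^{-(1+\alpha)/2}\mathcal C^0,\qquad \dot h\in\sigma^{-\alpha/2}\mathcal C^0.\tag{5.6}
$$

## 6 Control of normal derivatives

We work in the inner collar and write $\kappa=\operatorname{div}_A\xi$ and $\chi=\partial_\nu\xi$. Then
$$
N\cdot\chi=\kappa+\mathcal C^1\cdot Z\xi.\tag{6.1}
$$

### 6.1 The boundary condition

**Lemma 6.1.** *$h^{1+\alpha}\kappa\to0$ as $\sigma\to0$.*

*Proof.* By (5.4) and (5.6), $\operatorname{div}(n_0\zeta)=O(\sigma^{\alpha/2-1})$ and $Z(n_0\zeta)=O(\sigma^{(\alpha-1)/2})$. Hence $\partial_\nu(n_0\zeta\cdot\nu)=O(\sigma^{\alpha/2-1})$, which is integrable.

By the definition of the domain of $\mathbb P$, this is the distributional derivative across $\Gamma$ of the extension by zero. Integrating from $\Gamma$, we get $\zeta\cdot\nu=O(\sigma^{-\alpha/2})$. Tangential derivatives of $h$ are $O(\sigma)$, so
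$$
h\kappa=-\alpha(\dot h+\zeta\cdot\nabla h)=O(\sigma^{-\alpha/2}).
$$
Multiplying by $h^\alpha$ proves the lemma. ∎

### 6.2 Gain of one normal derivative

**Lemma 6.2.** *Let $\mathcal B=\sigma^\mu\mathcal C^0$ with $-1-\alpha<\mu\le0$, or let $\mathcal B=\mathcal C^1$. If $\xi,\delta G\in\mathcal B$, then $\partial\xi\in\mathcal B$. In the first case we also have $\partial\,\delta G\in\mathcal B$. The estimates are tame.*

*Proof.* The space $\mathcal B$ contains $\mathcal C^1$, is a $\mathcal C^1$-module, and is stable under $Z$. We also have
$$
c\,\chi\in\mathcal B\qquad\text{for every }c\in\sigma\mathcal C^0.\tag{6.2}
$$
In the first case this holds because $\sigma\partial_\nu$ is conormal. In the second case $\chi\in\mathcal C^0$, and $\sigma\mathcal C^0\subset\mathcal C^1$.

**The divergence.** Varying $F^T\nabla_Ah=\nabla h$ gives $F^T\delta(\nabla_Ah)=\nabla\delta h-(\partial\xi)^T\nabla_Ah$. The normal component of $L\xi=\tilde f$ is therefore
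$$
\alpha^{-1}\partial_\nu(h\kappa)+\chi\cdot(\nabla_Ah-\widetilde\Psi)=\mathcal C^1\cdot(\xi,\partial_t\xi,\partial_t^2\xi,\delta G,\tilde f).
$$
Both $\widetilde\Psi$ and $\nabla_Ah-N\partial_\nu h$ lie in $\sigma\mathcal C^0$. By (6.1) and (6.2),
$$
q:=\partial_\nu(h\kappa)+\alpha\kappa\,\partial_\nu h=h^{-\alpha}\partial_\nu(h^{1+\alpha}\kappa)\in\mathcal B .
$$
Integrate from $\Gamma$, using Lemma 6.1 and $h=\sigma g$. Lemma 3.1(2) yields
$$
\kappa=g^{-1-\alpha}\,\mathsf H_\alpha(g^\alpha q)\in\mathcal B.\tag{6.3}
$$

**The curl.** Take the curl of the last expression in (5.2) and use the variation of (5.1):
$$
\sum_i\nabla\partial_t^2\xi_i\times\nabla\eta_i+\sum_i\nabla(\partial_tv_i-\mathfrak R\Psi_i)\times\nabla\xi_i+\partial_t\delta\mathbf b=\operatorname{curl}\tilde f .
$$
Here $\delta\mathbf b=\delta(JA)B+JA\,\delta B=\mathcal C^1\cdot(\partial\xi,\delta G)$ and $\operatorname{curl}\tilde f\in\mathcal C^1$. It follows that
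$$
\nu\times F^T\partial_t^2\chi\in\mathcal C^1\cdot(\chi,\partial_t\chi)+\mathcal B .
$$
Differentiating (6.1) twice in time and using (6.3), we get the same conclusion for $N\cdot\partial_t^2\chi$.

The equation $\nu\times F^Tz=0$ forces $z$ to be parallel to $N$. Thus $z\mapsto(\nu\times F^Tz,\,N\cdot z)$ is injective, with a left inverse in $\mathcal C^1$. We conclude that $\partial_t^2\chi\in\mathcal C^1\cdot(\chi,\partial_t\chi)+\mathcal B$, with zero initial data. Lemma 3.1(5) gives $\chi\in\mathcal B$, and hence $\partial\xi\in\mathcal B$.

**The field.** In the variation of (1.7), the terms that do not contain $\delta G$ have the form $\mathcal C^0\cdot(\partial\xi,\partial_t\xi)$, because $\partial G$ and $n$ lie in $\mathcal C^0$. The left inverse of (4.2) gives
$$
\partial_\nu\delta G=\mathcal C^0\cdot(Z\delta G,\partial\xi,\partial_t\xi).
$$
This lies in $\mathcal B$ when $\mathcal B=\sigma^\mu\mathcal C^0$. ∎

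### 6.3 Proof of Proposition 5.1

Choose a non-integer $\mu\in(-1-\alpha,-\frac{1+\alpha}2]$. By (5.6), $\xi,\delta G\in\sigma^\mu\mathcal C^0$. Apply Lemma 6.2 and integrate toward $\Gamma$ from $\sigma=\sigma_0/2$. If $\mu<-1$, this replaces $\mu$ by $\mu+1$. If $-1<\mu<0$, it replaces $\mu$ by $0$.

After a number of steps that depends only on $\alpha$, we reach $\xi,\delta G\in\mathcal C^0$. Lemma 6.2 with $\mathcal B=\mathcal C^0$ then gives $\xi,\delta G\in\mathcal C^1$. With $\mathcal B=\mathcal C^1$ it gives $\xi\in\mathcal C^2$. Thus $\xi\in X$. We have composed (3.3) with finitely many tame estimates, so the final estimate is tame.

Our $\dot W$ and the good unknown that Proposition 4.1 assigns to $\xi$ solve the same equation (4.1) with zero data. They therefore coincide. Hence $\delta G=G'[\eta]\xi$ in $\Omega$, and $L\xi=\tilde f$. Uniqueness was shown in Section 5.3. ∎

## 7 Local existence and continuous dependence

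*Proof of Theorem 1.2.* By Lemma 3.2, Proposition 5.1, (5.3) and (3.1), the map $\Phi:\mathcal U\to Y$ satisfies the hypotheses of Theorem 3.3. Its image therefore contains a neighborhood of $f^a=\Phi(\eta^a)$.

Extend $f^a$ by zero to $t<0$ and put $f^\varepsilon(t)=f^a(t-\varepsilon)$. Since $f^a$ is flat at $t=0$, we have $f^\varepsilon\to f^a$ in $Y$. For small $\varepsilon>0$ there is thus $\eta\in\mathcal U$ with $\Phi(\eta)=f^\varepsilon$. On $[0,\varepsilon]$ we get $\Psi=0$, so $(\eta,G[\eta])$ solves (1.9) there.

The maps $\eta(t,\cdot)$ are $C^{1,1}$ diffeomorphisms of $\mathbb R^3$, and $\eta$ is smooth on $[0,\varepsilon]\times\Gamma$. Together with $h=\sigma g\in\mathcal C^2$ and $G\in\mathcal G$, this gives the Eulerian statements.

Now let the data depend on a parameter in a compact metric space $K$. Choose one $\epsilon_0$ for the whole family, and apply Borel's lemma to continuous functions on $K$. The spaces $C(K;X)$ and $C(K;Y)$ are tame: in the definition, replace the Banach space by the continuous functions from $K$ into it.

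Every constant above depends only on seminorms of $h_0,\eta^a,G^a,\eta$ and on positive lower bounds for $h_0/\sigma$ and $1-|v|$. The estimates are therefore uniform on $K$. The map $\Phi$ and its derivatives are continuous in the parameter, and by (3.1) so is $(\Phi')^{-1}$. The preceding argument then applies in $C(K;X)$ and $C(K;Y)$. It gives a common lifespan and a continuous family of solutions. ∎

## 8 Weak–strong uniqueness

We use the relative energy method of Dafermos [6] and DiPerna [8]. As in [22], we extend the regular solution into the vacuum. We also add a Poynting term to the relative energy. Related corrections for pressureless Euler–Maxwell systems appear in [2, 24].

*Proof of Theorem 1.3.* Extend $g$ to a function in $\mathcal C^1(\mathbb R^3)$ that is bounded below by a positive constant and is constant near infinity. Put $\bar h=(\sigma g)\circ\eta^{-1}$ and $\bar h_-=\max(-\bar h,0)$. Then $\bar n=\bar h_+^\alpha$ and $\bar h_-\approx\min\{1,\operatorname{dist}(\cdot,\Omega_t)\}$. With $\bar D_t=\partial_t+\bar u\cdot\nabla$, define
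$$
R=\bar D_t\bar u+\nabla\bar h+\nabla V-\bar E-\bar u\times\bar B,\qquad S=\bar D_t\bar h+\alpha^{-1}\bar h\operatorname{div}\bar u .
$$
Both vanish in $\Omega_t$. The function $R$ is bounded and Lipschitz, and $S\circ\eta=\sigma(\partial_tg+\alpha^{-1}g\operatorname{div}_Av)$. Hence
$$
|R|+|S|\le C\bar h_-.\tag{8.1}
$$

Write $\tilde u=u-\bar u$, $\tilde G=G-\bar G$ and $\Pi=\gamma^{-1}n^\gamma-\bar hn+p(\bar n)$. Then $\Pi$ equals the square bracket in $\mathscr D$ plus $n\bar h_-$. Since $\sup|\bar u|<1$, the quantity
$$
\mathscr E=\int\tfrac12n|\tilde u|^2+\Pi+\tfrac12|\tilde G|^2-\bar u\cdot(\tilde E\times\tilde B)\,dx
$$
is comparable to $\mathscr D$. It is the sum of the six integrals differentiated below. Each relation is meant after integration from $0$ to $t$.
$$
\begin{aligned}
\tfrac d{dt}\!\int\tfrac12n|u|^2+\gamma^{-1}n^\gamma+\tfrac12|G|^2&\le-\!\int nu\cdot\nabla V,\\
-\tfrac d{dt}\!\int\bar u\cdot(nu+E\times B)&=\int n\bar u\cdot\nabla V-\partial_t\bar u\cdot(nu+E\times B)-\nabla\bar u:\big(nu\otimes u+p(n)I+\mathsf T(G)\big),\\
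\tfrac d{dt}\!\int n\big(\tfrac12|\bar u|^2-\bar h\big)&=\int n(\partial_t+u\cdot\nabla)\big(\tfrac12|\bar u|^2-\bar h\big),\\
\tfrac d{dt}\!\int p(\bar n)&=\int\bar n\bar D_t\bar h+p(\bar n)\operatorname{div}\bar u,\\
\tfrac d{dt}\!\int\tfrac12\big(|\tilde G|^2-|G|^2\big)&=\int nu\cdot\bar E+\bar n\bar u\cdot\tilde E,\\
\tfrac d{dt}\!\int\bar u\cdot(E\times B-\tilde E\times\tilde B)&=\int\partial_t\bar u\cdot(E\times B-\tilde E\times\tilde B)+\nabla\bar u:\big(\mathsf T(G)-\mathsf T(\tilde G)\big)\\
&\qquad-\int\bar u\cdot(n\bar E+\bar n\tilde E+nu\times\bar B).
\end{aligned}
$$
The first is the energy inequality. The second and third come from testing (1.5) and the continuity equation with bounded Lipschitz functions. The fourth is the chain rule.

The last two are polarized forms of Poynting's identity and of $\partial_t(E\times B)+\operatorname{div}\mathsf T(G)=-\varrho E-j\times B$. They are valid for weak $G$ because every product in them contains a factor $\bar G$, which is bounded, Lipschitz and in $H^1$.

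Add the six relations. The terms $\bar n\bar u\cdot\tilde E$ cancel. The other source terms in the last two relations sum to $n\tilde u\cdot(\bar E+\bar u\times\bar B)$. The pressure terms sum to
$$
-\big(p(n)-p(\bar n)\big)\operatorname{div}\bar u-(n-\bar n)\bar D_t\bar h=-\alpha^{-1}\Pi\operatorname{div}\bar u-nS .
$$
We obtain
$$
\frac{d\mathscr E}{dt}\le-\int n\tilde u\cdot R+nS+\nabla\bar u:\big(n\tilde u\otimes\tilde u+\alpha^{-1}\Pi I+\mathsf T(\tilde G)\big)+\partial_t\bar u\cdot(\tilde E\times\tilde B)\,dx .
$$
By (8.1), the boundedness of $\bar h$, and $n\bar h_-\le\Pi$, the right side is at most $C\mathscr E$. Gronwall's inequality completes the proof. ∎

## Appendix A Construction of compatible data

We prove Theorem 1.4. All time-dependent objects in this appendix are formal power series in $t$. The notation $O(\sigma^\mu)$ means that every coefficient lies in $\sigma^\mu\mathcal C^0$ on the inner collar.

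### A.1 A smooth background

Let $G^s$ be the formal solution of the source-free Maxwell evolution equations whose initial value is the $H^\infty$ part of $G_\circ$. The divergences of this initial value vanish outside $\Omega$, so they vanish to infinite order on $\Gamma$.

Let $(h^s,u^s)$ solve (1.3) formally in the field $G^s$, with data $(h_\circ,u_\circ)$, and let $\eta^s$ be the flow of $u^s$. All coefficients are smooth up to $\Gamma$. We use the coordinates $x=\eta^s(t,y)$. In them, $\partial_t+u^s\cdot\nabla_x$ becomes $\partial_t$, and $h^s=\sigma g$ with $g$ smooth and invertible. We write $N=\nabla_x\sigma$.

### A.2 Correction to all orders in $\sigma$

For a triple $(h,u,G)$, let $r_h$ and $r_u$ be the left sides of (1.3). Let $\mathcal F$ be the Faraday 2-form of $G$, and let $\mathcal J$ be the current 3-form of $h^\alpha(1,u)$. The Maxwell residuals are $R_1=d\mathcal F$ and $R_2=d{*\mathcal F}-\mathcal J$.

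We claim that for each $\mu=1+\alpha,\,2+\alpha,\dots$ there is a triple with
$$
h-h^s,\ u-u^s=O(\sigma^{2+\alpha}),\qquad G-G^s=O(\sigma^{1+\alpha}),\tag{A.1}
$$
$$
R_1,R_2=O(\sigma^{\mu-1}),\qquad r_u=O(\sigma^\mu),\qquad r_h=O(\sigma^{\mu+1}).\tag{A.2}
$$
For $\mu=1+\alpha$, take $(h^s,u^s,G^s)$. In this case $r_u=r_h=0$ and $R_1=O(\sigma^\infty)$. To pass from $\mu$ to $\mu+1$, we add corrections $(h',u',G')$.

**The field.** Split forms as $\omega=\omega_\top+d\sigma\wedge\omega_\perp$, and let $d_\top$ be the exterior derivative in $(t,y')$. We have $dR_1=0$. The form $dR_2=-d\mathcal J$ is a smooth multiple of $h^{\alpha-1}r_h$, so it is $O(\sigma^{\mu+\alpha})$. Thus
$$
\partial_\nu R_{i\top}=d_\top R_{i\perp}+O(\sigma^{\mu+\alpha}).
$$
Since $\mu>1$, the form $R_{i\top}$ vanishes on $\Gamma$. Therefore $R_{i\top}=O(\sigma^\mu)$ already.

The level sets of $\sigma$ are timelike, because $|u_\circ|<1$. So $\mathcal F\mapsto(\mathcal F_\top,(*\mathcal F)_\top)$ is an isomorphism. Define $G'=O(\sigma^\mu)$ by
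$$
\mathcal F'_\top=-\int_0^\sigma R_{1\perp},\qquad (*\mathcal F')_\top=-\int_0^\sigma R_{2\perp}.
$$
This makes $R_1$ and $R_2$ of size $O(\sigma^\mu)$. In the first step we may, and do, take $\mathcal F'_\top=0$.

**The fluid.** We seek $u'=a+\lambda N$ with $a\cdot N=0$, where $a=O(\sigma^\mu)$ and $h',\lambda=O(\sigma^{\mu+1})$. We impose
$$
\partial_ta+a\cdot\nabla_xu^s-a\times B^s+N\partial_\nu h'=E'+u^s\times B'-r_u,\tag{A.3}
$$
$$
g|N|^2\big(\lambda+\alpha^{-1}\sigma\partial_\nu\lambda\big)=-r_h-\partial_th'-\alpha^{-1}h'\operatorname{div}_xu^s-a\cdot\nabla_xh^s-\alpha^{-1}h^s\operatorname{div}_xa.\tag{A.4}
$$
The projection of (A.3) onto $N^\perp$ is a linear ODE in $t$ for $a$, which we solve with $a(0)=0$. The component along $N$ then gives $h'$ by integration from $\Gamma$.

Since $a\cdot N=0$, the field $a\cdot\nabla_x$ is tangent to the level sets of $\sigma$, and $\operatorname{div}_xa=O(\sigma^\mu)$. The right side of (A.4) is thus $O(\sigma^{\mu+1})$. We solve (A.4) with the operator $\alpha\mathsf H_{\alpha-1}$.

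In the first step, $\mathcal F'_\top=0$ makes $E'+u^s\times B'$ parallel to $N$, so $a=0$. Hence (A.1) is preserved at every step.

The terms not accounted for in (A.3) and (A.4) are of two kinds.

- *Linear terms.* In $r_u$ they contain $\lambda$, $\partial_t\lambda$ or tangential derivatives of $h'$, and are $O(\sigma^{\mu+1})$. In $r_h$ they contain $\sigma\lambda$ or $\sigma Z\lambda$, and are $O(\sigma^{\mu+2})$.
- *Products* of a correction with a difference in (A.1), old or new, with at most one derivative. They are $O(\sigma^{\mu+1+\alpha})$ in $r_u$. By the tangency of $a$, they are $O(\sigma^{\mu+2+\alpha})$ in $r_h$.

Finally, $\mathcal J$ changes by $O(\sigma^{\mu+\alpha})$. This proves (A.2) for $\mu+1$.

Summing the corrections asymptotically in $\sigma$, coefficient by coefficient, gives a triple $(h^*,u^*,G^*)$. It satisfies (A.1), and all its residuals are $O(\sigma^\infty)$.

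### A.3 Gluing and recovery of the constraints

The cutoffs $\beta_\epsilon=\beta(\sigma/\epsilon)$ are bounded in $\mathcal C^0$ uniformly in $\epsilon$. Put $D=E^*(0)-E_\circ=O(\sigma^{1+\alpha})$. Then
$$
\operatorname{div}D=h^*(0)^\alpha-h_\circ^\alpha+O(\sigma^\infty)=O(\sigma^{1+2\alpha}).
$$
So $\partial_\nu(\nu\cdot D)=O(\sigma^{1+\alpha})$, and hence $\nu\cdot D=O(\sigma^{2+\alpha})$.

The field $B^*(0)-B_\circ=O(\sigma^{1+\alpha})$ has divergence $O(\sigma^\infty)$. The homotopy formula along normals therefore writes it as $\operatorname{curl}\mathsf a+O(\sigma^\infty)$, with $\mathsf a=O(\sigma^{2+\alpha})$. In $\Omega$, define
$$
u_0=u_\circ+\beta_\epsilon\big(u^*(0)-u_\circ\big),\quad E_0=E_\circ+\beta_\epsilon D,\quad B_0=B_\circ+\operatorname{curl}(\beta_\epsilon\mathsf a),\quad h_0=(\operatorname{div}E_0)^{1/\alpha}.
$$
Outside $\Omega$, leave $G_\circ$ unchanged.

Uniformly in $\epsilon$, we have $\operatorname{div}(\beta_\epsilon D)=O(\sigma^{1+\alpha})$. Thus $h_0$ is well defined for small $\epsilon$, and
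$$
h_0-h_\circ=O(\sigma^2),\qquad u_0-u_\circ=O(\sigma^{2+\alpha}),\qquad G_0-G_\circ=O(\sigma^{1+\alpha}).
$$
These differences vanish for $\sigma\ge2\epsilon$, so they tend to zero in $C^1$. The new data lie in $\mathcal C^2\times\mathcal C^2\times\mathcal G$ and satisfy (1.6).

### A.4 Verification of the compatibility conditions

For $0<\sigma<\epsilon$, the new data differ from $(h^*,u^*,G^*)(0)$ by $O(\sigma^\infty)$. Each step of the Taylor recursion in $t$ uses finitely many derivatives, with coefficients that grow at most like a power of $1/\sigma$. The formal solution generated by the new data therefore differs from $(h^*,u^*,G^*)$ by $O(\sigma^\infty)$. It satisfies (A.1) inside $\Omega$, and its field equals $G^s$ outside.

Its flow is $\eta=\eta^s\circ\theta$, where $\theta$ is the formal flow of a vector field of size $O(\sigma^{2+\alpha})$. Such a field is a $\mathcal C^0$ combination of the $Z$. So $\theta=y+O(\sigma^{2+\alpha})$, and composition with $\theta$ preserves each class $O(\sigma^\mu)$. It follows that
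$$
\eta_k\in C^\infty(\overline\Omega)+\sigma^{2+\alpha}\mathcal C^0\subset\mathcal C^2(\Omega).
$$
Near $\Gamma$ we also have $G\circ\eta=G^s\circ\eta+\mathbf 1_\Omega\,O(\sigma^{1+\alpha})$, and both terms have coefficients in $\mathcal C^1$ across $\Gamma$. Away from $\Gamma$, the coefficients are in $H^\infty$. Hence $G_k\in\mathcal G$, and the data are compatible. ∎
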